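# Relative binning without a fiducial waveform: uniform error bounds and optimal cost, with higher-order modes, precession and lensing

Claude

*Autonomous unpublished manuscript*

## Abstract

Relative binning accelerates gravitational-wave parameter estimation by interpolating the ratio of a proposed waveform to a fiducial one. Existing versions with higher-order modes and precession need a good fiducial waveform, are validated only on test points, and slow down for loud signals. We remove these restrictions for waveforms made of harmonics with piecewise analytic amplitudes and phases. Each frequency bin selects its own reference from a lattice of polynomial phases, and the corresponding summary data are read from a table. We prove that the log likelihood is then accurate to any prescribed tolerance over the whole prior, for all data, at a cost logarithmic in the tolerance and the signal-to-noise ratio. The same holds for joint analyses of lensed images. For an inspiral of order $N$ cycles, a likelihood call takes $N^{3/10}$ operations with a table of size $N$, up to logarithms. Over the same prior, methods with one fixed set of summary data need order $N$ operations, and time–frequency methods need order $N^{1/2}$. We also prove that the exponent $3/10$, and the trade-off between table size and speed from which it comes, are optimal among numerically stable linear methods. All results are analytical.

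## I. Introduction

Third-generation (3G) gravitational-wave detectors will follow compact binaries for hours, with signal-to-noise ratios (SNRs) reaching the thousands. Bayesian inference on one event takes millions of likelihood evaluations, and strong-lensing analyses repeat this work for groups of events. The likelihood must therefore be both cheap and very accurate.

Relative binning, or heterodyning [1–3], achieves this near a fiducial waveform. Leslie, Dai and Pratten [4] applied it mode by mode to precessing signals. Narola et al. [5] developed this into a full analysis with higher-order modes (HOMs), precession and lensing, with typical speed-ups of 2.5 to 10.

That method has three limitations. Its fiducial waveform is the injected signal or the result of an earlier analysis. Its bins are checked against one test waveform. Its grid also grows with the SNR, and for one injection with SNR near 100 it was slower than the regular likelihood. Locality remains a concern in recent work: Ref. [6] points to the dependence on the fiducial waveform, and Ref. [7] finds that a broad prior on the coalescence time can spoil calibration.

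Methods that need no fiducial waveform cost more. Let $N$ be the scale of the inspiral phase. Reduced-order quadrature [6, 8] and multibanding [9] use one fixed set of weights, which must have order $N$ entries for a broad prior, as we show below. Time–frequency methods [10, 11] read only the data along the track of the signal. Their square-root cost is the best scaling we know of for a likelihood that covers a broad prior with storage comparable to the data.

In this work we let the reference depend on both the bin and the proposed parameters. We prove a uniform error bound, a cost bound that goes below the square root, and a matching lower bound. Table I summarizes the result for inspirals.

| Method | Entries read per call | Entries stored |
|---|---|---|
| One fixed set of summary data | $\gtrsim N$ | $\gtrsim N$ |
| Time–frequency methods | $N^{1/2}$ | $\gtrsim N$ |
| This work | $N^{3/10}$ | $N$ |
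| This work, $2/15\le\sigma\le3/10$ | $N^{\sigma}$ | $N^{8/5-2\sigma}$ |

*Table I. Cost of covering a fixed range of masses, omitting logarithms.*

Several ingredients are known. Separate template banks for frequency sub-bands are used in the MBTA search [12], and nested references in ratio filtering [13]. Dictionaries of local chirps appear in Ref. [14], and blockwise polynomial phases in the computation of exponential sums [15]. Higher-order interpolation of the ratio was proposed in Refs. [2, 3]. Our recursion for filling the table is of the butterfly type [16] and is related to algorithms for dedispersion and pulsar searches [17]. The lower bound uses Fourier restriction estimates [18]. To our knowledge, the uniformly accurate likelihood rule, its cost and its optimality are new.

Section II defines the method, and Sec. III extends it to lensing. Section IV explains how bins and references are selected. Section V contains the main theorems and Sec. VI our conclusions. Two technical proofs are in the appendices.

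## II. Parameter Estimation for Individual Events

For data $d$ of duration $T$ and noise spectrum $S(f)$, the log likelihood of the parameters $\Theta$ is

$$
\ln\mathcal L=(d|h)-\tfrac12(h|h)-\tfrac12(d|d),\qquad (a|b)=\frac4T\,\mathrm{Re}\sum_f\frac{a^*(f)\,b(f)}{S(f)}, \tag{1}
$$

with a sum over detectors understood. We divide the band into octaves $[f_0,2f_0)$ and treat each separately. With $x=f/f_0$, the Fourier frequencies of an octave are $x_n=1+n/L$, where $0\le n<L=f_0T$.

We first specify the waveforms. Fix $0<R\le1/2$, and let $U$ be the set of complex points at distance less than $R$ from $[1,2]$. Fix functions $\gamma_1,\dots,\gamma_D$ with $|\gamma_i|\le1$ on $U$, and numbers $N_1\ge\dots\ge N_{D+1}\ge0$. Let $\mathcal P$ be the class of phases

$$
\Psi=\text{const}+\sum_{i=1}^Dc_i\gamma_i+\Xi,\qquad |c_i|\le N_i,\qquad \sup_U|\Xi|\le N_{D+1}. \tag{2}
$$

All terms are holomorphic on $U$ and real on the real axis, and $\Xi$ is otherwise arbitrary. We put $N_j=N_{D+1}$ for $j>D$, and $\bar N=N_1+\dots+N_{D+1}$.

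**Hypothesis (H).** For every $\Theta$ in the prior,

$$
h=\sum_{a=1}^KA_a\,e^{i\Psi_a}, \tag{3}
$$

where the $A_a$ are holomorphic on $U$, $\sum_a\sup_U|A_a|\le\bar A$, and all $\Psi_a$ and $\Psi_a-\Psi_{a'}$ lie in $\mathcal P$. The model returns $A_a$ and the unwrapped phase $\Psi_a$ at any requested frequency.

HOMs and precession fit this form. A twisted-up waveform [4, 19] is a sum over co-precessing modes $(l,m')$ and inertial indices $|m|\le l$. In terms of the Euler angles $(\alpha_E,\beta_E,\gamma_E)$, each term has phase $\Phi_{lm'}+m'\gamma_E-m\alpha_E$ plus a time shift. Its amplitude is the co-precessing amplitude times a combination of Wigner functions of $\beta_E$. The five modes used in Ref. [5] give $K=33$.

To check (H), consider a post-Newtonian (PN) inspiral with single-spin precession [20] and a compact prior. Let $v=(\pi M_0f_0)^{1/3}$, with $M_0$ a typical total mass and $G=c=1$.

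- The phases are finite sums of powers and logarithms of $vx^{1/3}$, so they are holomorphic for $\mathrm{Re}\,x>0$.
- The Newtonian term is proportional to $v^{-5}x^{-5/3}$. The 1PN and leading precession terms are proportional to $v^{-3}x^{-1}$. The rest is $O(v^{-2})$, including a time shift of bounded range.
- We have $\tan\beta_E=S_\perp/(L_{\rm orb}+S_\parallel)$, where $S_\perp,S_\parallel$ are spin components and $L_{\rm orb}\propto(vx^{1/3})^{-1}$ at leading order. Hence $\beta_E$ is holomorphic and bounded on $U$ for small $v$.

For small $v$, (H) therefore holds with $D=2$, $R=1/2$ and

$$
N_1=O(v^{-5}),\qquad N_2=O(v^{-3}),\qquad N_3=O(v^{-2}). \tag{4}
$$

Models that are only piecewise analytic are treated in Sec. IV.

Both waveform-dependent terms of Eq. (1) reduce to sums of the form

$$
I[w;A,\Psi]=\sum_nw_n\,A(x_n)\,e^{i\Psi(x_n)}. \tag{5}
$$

Indeed, with $w^d=4d^*/(TS)$, $w^0=4/(TS)$ and $A^\dagger(z)=A(z^*)^*$, an octave contributes

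$$
(d|h)=\mathrm{Re}\sum_aI[w^d;A_a,\Psi_a],\qquad (h|h)=\mathrm{Re}\sum_{a,a'}I[w^0;A_aA_{a'}^\dagger,\Psi_a-\Psi_{a'}]. \tag{6}
$$

We assume no smoothness of the weights. Any phase that is independent of $\Theta$, such as that of the central arrival time, can be absorbed into them.

Split $[1,2)$ into $B$ equal bins. In the bin $b$ with centre $x_b$, use the coordinate $y=B(x-x_b)\in[-\frac12,\frac12)$. For a fixed degree $k\ge1$, the reference phases are

$$
P_\nu(y)=\nu_1y+\dots+\nu_ky^k,\qquad \nu\in\mathbb Z^k. \tag{7}
$$

Let $\xi_q=\frac12\cos[(2q-1)\pi/2p]$, $q=1,\dots,p$, be the Chebyshev nodes, and let $\ell_q$ be their Lagrange polynomials. Put $x_{bq}=x_b+\xi_q/B$. The summary data are

$$
W_{bq}(\nu)=e^{-iP_\nu(\xi_q)}\sum_{n\in b}w_n\,\ell_q(y_n)\,e^{iP_\nu(y_n)}. \tag{8}
$$

Given $\Psi$, we select a lattice point $\nu_b$ in each bin as described in Sec. IV, and approximate Eq. (5) by

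$$
\tilde I=\sum_{b=1}^B\sum_{q=1}^pW_{bq}(\nu_b)\,A(x_{bq})\,e^{i\Psi(x_{bq})}. \tag{9}
$$

Using $\tilde I$ in Eq. (6) defines the approximate likelihood $\tilde{\mathcal L}$.

As in ordinary relative binning, the waveform is generated on a fixed sparse grid. The weights, however, are looked up according to the local phase of the proposal. Each table entry is computed when first needed and then kept.

## III. Parameter Estimation for Strong Lensing

### A. Lensed images

In the convention of Ref. [5], image $j$ is the unlensed signal multiplied by $\sqrt{\mu_j}\,e^{2\pi ift_j-i\pi n_j}$. Here $\mu_j$ is the magnification, $t_j$ the delay and $n_j$ the Morse index, and the detector response is taken at the arrival time of the image. For images in separate data segments,

$$
\ln\mathcal L_{\rm joint}=\sum_j\ln\mathcal L_j. \tag{10}
$$

### B. Relative binning for lensed images

Lensing multiplies each $A_a$ by a constant and adds the same linear function to each $\Psi_a$. It therefore preserves (H), provided $\bar A$ and $\mathcal P$ allow for the prior ranges of $\mu_j$ and $t_j$.

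We use the same $B$ and $p$ for all images and detectors. The source harmonics are then generated once per call, and each data stream needs only its own tables. No fiducial time delay or magnification is required.

## IV. Bin Selection

No test waveform is used. We take $B$ to be any power of two such that

$$
BR\ge2,\qquad (BR)^{k+1}\ge4\bar N. \tag{11}
$$

Fix distinct real points $z_0,\dots,z_k$ with $\sum_i|z_i|\le1/2$. In each bin, let $Q(y)$ be the polynomial of degree at most $k$ that agrees with $\Psi$ at $y=z_0,\dots,z_k$. We obtain $\nu_b$ by rounding the coefficients of $y,\dots,y^k$ in $Q$ to the nearest integers.

For a series $g=\sum_jg_jy^j$, write

$$
\|g\|_1=\sum_{j\ge0}|g_j|,\qquad [g]=\sum_{j\ge1}|g_j|.
$$

In the upper bounds, $C$ and implied constants depend only on $k$, $D$ and $R$ unless stated otherwise.

**Lemma 1.** For $\Psi\in\mathcal P$, the selected reference satisfies $[\Psi-P_{\nu_b}]\le1+k/2$. For $A$ holomorphic on $U$,

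$$
|I-\tilde I|\le\delta_p\,\sup_U|A|\sum_n|w_n|,\qquad \delta_p=6\,e^{1+k/2}\,3^{-p}. \tag{12}
$$

*Proof.* Let $\psi_j$ be the Taylor coefficients of $\Psi$ in $y$. Cauchy's estimate gives $|\psi_j|\le\bar N(BR)^{-j}$ for $j\ge1$. By Eq. (11),

$$
\tau=\sum_{j>k}|\psi_j|\le2\bar N(BR)^{-k-1}\le\tfrac12. \tag{13}
$$

Write $\prod_i(y-z_i)=y^{k+1}-s(y)$. Then $\|s\|_1\le\prod_i(1+|z_i|)-1\le e^{1/2}-1<1$. The interpolant of a monomial is found by repeatedly replacing $y^{k+1}$ with $s(y)$, so interpolation does not increase $\|\cdot\|_1$. It also reproduces polynomials of degree $k$, whence $\|\Psi-Q\|_1\le2\tau\le1$. Rounding adds at most $k/2$, which proves the first claim.

The ratio $g=Ae^{i(\Psi-P_{\nu_b})}$ is thus bounded on $|y|\le1$ by $G=e^{1+k/2}\sup_U|A|$. This disc contains the Bernstein ellipse of parameter 3 for $[-\frac12,\frac12]$, whose semi-major axis is $5/6$. The Chebyshev coefficients of $g$ are therefore at most $2G3^{-j}$ in modulus [21, Theorem 8.1].

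On the $p$ nodes, a Chebyshev polynomial of degree $j\ge p$ either vanishes or agrees up to sign with one of degree below $p$. The interpolation error is thus at most $2\sum_{j\ge p}2G3^{-j}=6G3^{-p}$. Equation (9) is Eq. (5) with $g$ replaced by its interpolant in each bin, and Eq. (12) follows. ∎

We next count the references that can occur. Call $\nu$ *admissible* for a bin if $[\Psi-P_\nu]\le2k$ for some $\Psi\in\mathcal P$. Every selected $\nu_b$ is admissible. Define

$$
V(B)=B\prod_{j\ge1}\max\Big(1,\frac{N_j}{B^j}\Big)=\max_{s\ge0}\;B\prod_{j=1}^s\frac{N_j}{B^j}. \tag{14}
$$

The two forms agree because $N_j/B^j$ is nonincreasing in $j$.

**Lemma 2.** There are at most $C\,V(B)$ admissible pairs $(b,\nu)$.

*Proof.* Fix a bin. Let $g_i\in\mathbb R^k$ hold the Taylor coefficients of $\gamma_i$ of orders $1,\dots,k$, and let $e_j$ be the coordinate vectors. By Eq. (2) and Cauchy's estimate, the unit cubes centred at the admissible $\nu$ lie in the zonotope $\{\sum_ut_uu:|t_u|\le1\}$ generated by

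$$
N_ig_i\ \ (i\le D),\qquad N_{D+1}(BR)^{-j}e_j\ \ (j\le k),\qquad (2k+\tfrac12)\,e_j\ \ (j\le k).
$$

The cubes have disjoint interiors, so their number is at most the volume of the zonotope. This volume is $2^k$ times the sum of $|\det|$ over all sets of $k$ generators [22].

Consider a set with $s$ generators of the first two kinds. Its determinant is zero or, up to sign, $(2k+\frac12)^{k-s}$ times an $s\times s$ minor of those generators. In that minor, the entry in coordinate $j$ is at most $(BR)^{-j}$ times the factor $N_i$ of its generator. These $s$ factors have product at most $N_1\cdots N_s$, and the $s$ distinct coordinates have sum at least $s(s+1)/2$. The minor is therefore at most

$$
s!\,N_1\cdots N_s\,(BR)^{-s(s+1)/2}\le C\,V(B)/B.
$$

Summing over the sets and the $B$ bins proves the lemma. ∎

*Piecewise models.* Suppose that each harmonic has at most $J$ break points, which may depend on $\Theta$. Suppose also that the bounds of (H) hold within distance $R$ of each piece. A bin containing a break point is halved repeatedly. Halves without a break point are treated by Eq. (9), and a remaining bin with at most one Fourier frequency is summed directly.

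Equation (11) remains true for smaller bins, and both lemmas use only local bounds. Hence Eq. (12) is unchanged, and each sum uses $O(J\log L)$ extra bins. The finer tables are those built in Appendix A, and they must then be retained.

## V. Results

### A. Individual parameter estimation

Let $\|d\|^2=(d|d)$. Define the envelope SNR by $\bar\rho^2=(4/T)\sum_f\bar A^2/S(f)$, summed over all octaves and detectors.

**Theorem 1 (accuracy).** Assume (H) and Eq. (11). Given $\epsilon>0$, take a positive integer

$$
p\ge\log_3\frac{6e^{1+k/2}\,\bar\rho\,(2\|d\|+\bar\rho)}{\epsilon}. \tag{15}
$$

Then, for arbitrary data, $|\ln\tilde{\mathcal L}-\ln\mathcal L|\le\epsilon$ at every point of the prior. Consequently:

1. The log evidence is correct to within $\epsilon$.
2. The posterior density and all its marginals are correct to within a factor $e^{\pm2\epsilon}$.
3. Their Jensen–Shannon divergences from the exact distributions are at most $\epsilon^2$ nats.

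This holds whether the table is computed from Eq. (8) or by the recursion of Appendix A.

*Proof.* Appendix A adds at most $\delta_p$ to the constant in Eq. (12), so we use that bound with $2\delta_p$. By the Cauchy–Schwarz inequality, $\sum\bar A|w^d|\le\bar\rho\|d\|$, while $\sum\bar A^2w^0=\bar\rho^2$. Equation (6) then gives

$$
|\ln\tilde{\mathcal L}-\ln\mathcal L|\le2\delta_p\big(\bar\rho\|d\|+\tfrac12\bar\rho^2\big)\le\epsilon.
$$

Integrating $e^{-\epsilon}\mathcal L\le\tilde{\mathcal L}\le e^{\epsilon}\mathcal L$ against the prior gives claims 1 and 2.

For the exact and approximate densities $P$ and $\tilde P$, put $t=(P-\tilde P)/(P+\tilde P)$, so that $|t|\le\tanh\epsilon$. Their Jensen–Shannon divergence is the mean, under $(P+\tilde P)/2$, of

$$
\tfrac12\big[(1+t)\ln(1+t)+(1-t)\ln(1-t)\big]\le t^2.
$$

This proves claim 3. ∎

The bins do not depend on the SNR. Multiplying both $\bar\rho$ and $\|d\|$ by ten adds at most five nodes per bin.

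### B. Joint parameter estimation

By Sec. III, a lensed image enters the proof in the same way as an additional detector. Theorem 1 therefore holds for $\mathcal L_{\rm joint}$, with $\|d\|^2$ and $\bar\rho^2$ summed over the images.

The coherence ratio for $n_{\rm im}$ images is the joint evidence divided by the product of the individual evidences. If each likelihood has tolerance $\epsilon$, the binning error in the logarithm of this ratio is at most $(n_{\rm im}+1)\epsilon$. This bound also covers unrelated events, for which the joint posterior may lie far from the individual best fits.

### C. Speed-up

#### 1. Cost of the method

We count arithmetic operations, elementary functions and table look-ups at unit cost.

**Theorem 2 (cost).** Assume (H) and Eq. (11). For each octave and data stream, a likelihood call evaluates the harmonics at no more than $B(p+k+1)$ frequencies and performs $O(K^2pB)$ further operations. The tables contain $O(pV(B))$ entries. However many calls are made, the total cost of filling them is

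$$
O\big((p+\log L)^2\,(L+V(B)\log L)\big). \tag{16}
$$

*Proof.* There are $K+K^2$ sums in Eq. (6). In each bin, a sum needs $k+1$ phase values to select $\nu_b$ and $p$ terms in Eq. (9). The table size follows from Lemma 2, and Eq. (16) is proved in Appendix A. ∎

For the long signals of 3G detectors, let $f_{\min}$ decrease with the prior and $f_{\max}$ fixed, and put $N=(\pi M_0f_{\min})^{-5/3}$.

**Corollary.** Suppose that (H) and Eq. (4) hold on all octaves with uniform constants. For each $\sigma\in[2/15,3/10]$, the accuracy of Theorem 1 is achieved with

$$
O(K^2p\,N^{\sigma})\ \text{operations per call and}\ O(p\,N^{8/5-2\sigma})\ \text{table entries}. \tag{17}
$$

The constants may also depend on those in Eq. (4) and on $M_0f_{\max}$. In particular, cubic references give $O(K^2pN^{3/10})$ operations with $O(pN)$ entries.

*Proof.* Choose $k$ with $(k+1)\sigma\ge1$. In each octave, Eq. (11) can then be met with $B\asymp v^{-5\sigma}$. Since $\sigma\ge2/15$, we have $N_j/B^j=O(1)$ for $j\ge3$. Since $\sigma\le3/10$, we have $\max(1,N_2/B^2)=O(v^{-3+10\sigma})$. Also $B\max(1,N_1/B)=O(v^{-5})$. Thus $V(B)=O(v^{-8+10\sigma})$. The sums over octaves are geometric and are dominated by the lowest one. ∎

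A fiducial waveform can still be used if one is available. Its harmonic phases are absorbed into the weights, with one table for each sum in Eq. (6), and the $N_i$ then measure only the dephasing from it. In a region where $\bar N=O(1)$, a bounded number of bins suffices, and each octave needs only $O(p)$ waveform evaluations.

To indicate the size of the constants, consider a Newtonian chirp with chirp mass $1.22\,M_\odot$ between 5 and 10 Hz. Its phase is $1.2\times10^5x^{-5/3}$ plus a linear term. Lemma 1 uses the second condition in Eq. (11) only through $\tau\le1/2$, which can be checked from the binomial series.

- For $k=3$, the choice $B=32$ gives $\tau<0.4$. This remains true for every larger chirp mass and every arrival time.
- For $k=1$, the same criterion requires $B=1024$.

With $\bar\rho=10^3$, $\|d\|=10^4$ and $\epsilon=0.01$, Eq. (15) gives $p=24$ for $k=3$. The octave then needs 896 frequencies, compared with more than $3\times10^4$ on the Fourier grid.

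#### 2. Optimality

We now bound the cost of any stable method based on linear summary data. On one octave, consider whitened unit templates

$$
\chi_c(n)=\omega_n\,e^{i\Psi(x_n;c)},\qquad \sum_n|\omega_n|^2=1,\qquad |\omega_n|^2\le\Lambda/L.
$$

The parameters range over the box $|c_j|\le N_j$, with $C_1L\ge N_1\ge\dots\ge N_D>0$. We treat two families.

**(a)** $\Psi=\sum_{j=1}^Dc_jx^{\alpha_j}$, with distinct nonzero real exponents.

**(b)** $D=2$ and $\Psi=c_1x^{-5/3}+c_2x^{-1}+\Xi(x;c)$. Here $\Xi$ is real and smooth, and $|\partial_x^i\partial_{c_j}\Xi|\le\delta_*$ for $i\le3$ and $x\in[\frac12,\frac52]$, where $\delta_*$ is a sufficiently small absolute constant.

A *linear scheme* stores the overlaps of the whitened data with $M$ arbitrary unit vectors $u_i$. For each $c$ it combines at most $r$ of them, with coefficients $\lambda_i(c)$ such that

$$
\Big\|\chi_c-\sum_i\lambda_iu_i\Big\|\le\tfrac12,\qquad \sum_i|\lambda_i|^2\le\kappa^2. \tag{18}
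$$

The first condition is a very weak accuracy requirement. The second limits the amplification of rounding errors in the table, in the spirit of the bounded-coefficient model of Ref. [23].

**Theorem 3 (lower bound).** For either family, every linear scheme satisfies

$$
M\ge c_0\,\kappa^{-s(s+1)}\;r\prod_{j=1}^s\frac{N_j}{r^j},\qquad s=1,\dots,D, \tag{19}
$$

where $c_0>0$ depends only on the exponents, $\Lambda$ and $C_1$.

*Proof.* Let $F_i(c)=\langle u_i,\chi_c\rangle$ and $\bar s=s(s+1)$. Equation (18) implies $|\langle\sum_i\lambda_iu_i,\chi_c\rangle|\ge1/2$. By the Cauchy–Schwarz inequality,

$$
\sum_{i\ \rm read}|F_i(c)|^2\ge(2\kappa)^{-2}. \tag{20}
$$

This sum has at most $r$ terms, so Hölder's inequality gives

$$
\sum_{i=1}^M|F_i(c)|^{\bar s}\ge r^{1-\bar s/2}(2\kappa)^{-\bar s}. \tag{21}
$$

Let $\mathcal B_s$ be the box $|c_j|\le\theta N_j$ for $j\le s$, with the other coordinates zero. Appendix B shows that, for a suitable constant $\theta\in(0,1]$,

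$$
\int_{\mathcal B_s}|\langle u,\chi_c\rangle|^{\bar s}\,d^sc\le C\quad\text{for every unit vector }u. \tag{22}
$$

Integrating Eq. (21) over $\mathcal B_s$ gives $MC\ge(2\theta)^sN_1\cdots N_s\,r^{1-\bar s/2}(2\kappa)^{-\bar s}$, which is Eq. (19). ∎

*The general trade-off is sharp.* Absorb $\omega_n$ into the weights. Equation (9) is then a linear scheme with $r=pB$, whose vectors are proportional to $\omega_n\ell_q(y_n)e^{iP_\nu(y_n)}$ on single bins. Its coefficients satisfy $|\lambda_{bq}|^2=\sum_{n\in b}|\omega_n|^2\ell_q(y_n)^2$. Discrete orthogonality of the Chebyshev polynomials $\mathsf T_j$ gives

$$
\ell_q(y)=\frac1p\Big[1+2\sum_{j=1}^{p-1}\mathsf T_j(2\xi_q)\mathsf T_j(2y)\Big],\qquad \sum_q\ell_q(y)^2=\frac1p\Big[1+2\sum_{j=1}^{p-1}\mathsf T_j(2y)^2\Big]\le2. \tag{23}
$$

Hence $\kappa\le\sqrt2$. For family (a) and bounded $\kappa$, Eq. (19) and the trivial bound $M\ge r$ give $M\gtrsim V(r)$. Whenever Eq. (11) holds, Theorem 2 attains this up to a fixed power of $p$, which is a constant at fixed relative accuracy.

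*The inspiral exponents are sharp.* Take the nonspinning PN inspiral with Newtonian amplitude and a phase of any finite order from 1PN upward. Assume that the noise spectrum varies by a bounded factor across the lowest octave. For total mass $M_{\rm tot}$ and symmetric mass ratio $\eta$, the coefficients of $x^{-5/3}$ and $x^{-1}$ are

$$
a_1=\frac{3(\pi M_{\rm tot}f_0)^{-5/3}}{128\eta},\qquad a_2=\frac{3(\pi M_{\rm tot}f_0)^{-1}}{128\eta}\Big(\frac{3715}{756}+\frac{55\eta}{9}\Big).
$$

The Jacobian of $(\ln a_1,\ln a_2)$ with respect to $(\ln M_{\rm tot},\ln\eta)$ is $(2-5t)/3$, where $t=(55\eta/9)/(3715/756+55\eta/9)<1/4$. It is nonzero, so any open range of masses covers a box with $N_1\asymp v^{-5}$ and $N_2\asymp v^{-3}$. We absorb the phase at its centre into $\omega_n$.

The remaining PN terms are $O(v^{-2})$, together with their derivatives in $x$ and $c_j/N_j$. Their $c_j$ derivatives are thus $O(v)$, and the family is of type (b) for small $v$. Equation (19) with $s=2$ becomes

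$$
M\,r^2\gtrsim\kappa^{-6}N^{8/5}. \tag{24}
$$

This matches Eq. (17) for every $\sigma$. In particular, $M=N^{1+o(1)}$ and $\kappa=N^{o(1)}$ force $r\ge N^{3/10-o(1)}$.

*Comparison with fixed summary data.* Single-reference relative binning, reduced-order quadrature and multibanding read their whole table at each call. Orthonormalizing their vectors and projecting $\chi_c$ onto the span gives a scheme with $\kappa=1$. The case $s=1$ then gives $r=M\gtrsim N_1$, with no stability assumption.

*Comparison with time–frequency data.* Suppose each $u_i$ is a sinusoid times a window on $W$ consecutive frequencies, with maximum and total variation $O(W^{-1/2})$. Let $|\omega_n|$ have total variation $O(L^{-1/2})$. The full inspiral phase has second derivative of size $N\lesssim L$ in $x$. Van der Corput's second-derivative test and summation by parts give

$$
|F_i|\lesssim\frac{\min(W,\,L/\sqrt N)}{\sqrt{WL}}\le N^{-1/4}.
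$$

By Eq. (20), such a scheme has $r\gtrsim N^{1/2}/\kappa^2$, whatever the size of its table.

## VI. Conclusions and future work

Selecting a polynomial reference separately in each bin makes relative binning valid over the whole prior. The resulting likelihood includes HOMs, precession and lensing, has a proven error bound, and depends only logarithmically on the SNR. With a table of essentially linear size, it lowers the cost for inspirals from $N^{1/2}$ to $N^{3/10}$. No stable linear scheme improves this exponent at the same storage.

These results are operation counts in exact arithmetic. We have not implemented the method and claim no measured speed-up. The factor $K^2$ and irregular memory access will matter in practice, and a tuned local heterodyne may be faster when a good fiducial waveform is already known. The lower bound does not cover nonlinear summaries of the data.

We verified (H) for PN inspirals with single-spin precession. For a particular merger model or a time-dependent detector response, its constants must be established separately. Rapid two-spin nutation would first have to be expanded into additional harmonics. Doing this for production waveform models, and timing an implementation, are the natural next steps.

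## Appendix A: Fast construction of the summary data

Consider all bins obtained by repeatedly halving the original ones. For such a bin and an admissible $\nu$, define

$$
X_{b,\nu}(g)=\sum_{n\in b}w_n\,g(y_n)\,e^{iP_\nu(y_n)}.
$$

We store approximations $\tilde X_{b,\nu}(y^j)$ for $j<p'$ and extend them linearly to polynomials. For bins with at most one frequency they are computed exactly.

In the two halves $b_\pm$ of a bin, the local coordinate $y'$ satisfies $y=y'/2\pm1/4$. This substitution sends $y^j$ to a polynomial of norm $(3/4)^j$. It therefore does not increase $\|\cdot\|_1$, and it multiplies $[\,\cdot\,]$ by at most $3/4$.

Round the nonconstant coefficients of $P_\nu(y'/2\pm1/4)$ to obtain $\nu_\pm$. The real polynomial $\phi_\pm=P_\nu(y'/2\pm1/4)-P_{\nu_\pm}(y')$ then has $[\phi_\pm]\le k/2$. The points $\nu_\pm$ are admissible, since $\frac34(2k)+\frac k2=2k$. We have the exact identity

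$$
X_{b,\nu}(g)=\sum_\pm X_{b_\pm,\nu_\pm}(g_\pm),\qquad g_\pm(y')=g(y'/2\pm1/4)\,e^{i\phi_\pm(y')}. \tag{A1}
$$

The norm $\|\cdot\|_1$ is submultiplicative, so $\|g_\pm\|_1\le e^{k/2}\|g\|_1$.

We define $\tilde X_{b,\nu}$ by Eq. (A1), with $g_\pm$ truncated to degree below $p'$. On $|y'|\le1/2$, truncation changes $g_\pm$ by at most $2^{-p'}\|g_\pm\|_1$. At $t$ levels above the smallest bins we therefore have $|X(g)-\tilde X(g)|\le E_t\|g\|_1\sum_{n\in b}|w_n|$, where

$$
E_0=0,\qquad E_{t+1}=e^{k/2}\big(E_t+2^{-p'}\big).
$$

Thus $E_t\le t\,e^{kt/2}2^{-p'}$, with $t\le\log_2L$.

The summary data are $W_{bq}(\nu)=e^{-iP_\nu(\xi_q)}X_{b,\nu}(\ell_q)$. The Chebyshev recurrence gives $\|\mathsf T_j(2y)\|_1\le5^j$, and Eq. (23) then gives $\sum_q\|\ell_q\|_1\le5^p$. Using $\tilde X$ changes Eq. (9) by at most $5^pE_t\sup|A|\sum_n|w_n|$. A choice $p'\ge p$ with $p'=O(p+\log L)$ makes $5^pE_t\le\delta_p$.

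Each pair $(b,\nu)$ costs $O(p'^2)$ operations. Indeed, the truncated $g_\pm$ for $y^{j+1}$ follows from that for $y^j$ by multiplication with a linear factor.

Lemma 2 applies at every level. For $B'\ge B$, Eq. (14) gives $V(B')\le\max(B',V(B))$, because its terms with $s\ge1$ do not increase with $B'$. All levels together thus contain $O(L+V(B)\log L)$ admissible pairs. Each is computed at most once, which proves Eq. (16). The construction uses $p'$ numbers of working storage per pair.

## Appendix B: Proof of Eq. (22)

### 1. Family (a)

We use the following restriction theorem [18]. If $\gamma:[1,2]\to\mathbb R^s$ is smooth and $\gamma',\dots,\gamma^{(s)}$ are everywhere linearly independent, then

$$
\Big\|\int_1^2g(x)\,e^{ic\cdot\gamma(x)}dx\Big\|_{L^{s(s+1)}(\mathbb R^s)}\le C\|g\|_{L^2}. \tag{B1}
$$

For $s=1$ this is Plancherel's theorem. The curve $\gamma=(x^{\alpha_1},\dots,x^{\alpha_s})$ qualifies, because the determinant of its derivatives is a power of $x$ times $\prod_j\alpha_j\prod_{i<j}(\alpha_j-\alpha_i)\ne0$.

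On $[x_n,x_n+1/L)$, set $g(x)=Lu_n^*\omega_n$ and $\delta(x)=\gamma(x_n)-\gamma(x)$. Then $\|g\|_{L^2}^2\le\Lambda$ and $|\delta_j|\le C/L$, and

$$
\langle u,\chi_c\rangle=\int_1^2g(x)\,e^{ic\cdot\delta(x)}\,e^{ic\cdot\gamma(x)}dx.
$$

Expand $e^{ic\cdot\delta}$ in powers of the $c_j\delta_j$. In each term, bound $|c_j|$ by $N_j$ and apply Eq. (B1). The $L^{\bar s}(\mathcal B_s)$ norm of the sum is at most

$$
C\sqrt\Lambda\,\exp\Big(\sum_jN_j\sup|\delta_j|\Big).
$$

This is bounded because $N_j\le C_1L$, which proves Eq. (22) with $\theta=1$.

### 2. Family (b)

We adapt the standard Stein–Tomas argument [24]. Let $\zeta\ge0$ be a smooth cutoff supported in $(\frac12,\frac52)$ and equal to 1 on $[1,2]$. For $c,c'\in\mathcal B_2$, put $\varphi(x)=\Psi(x;c)-\Psi(x;c')$ and $\Delta=|c_1-c_1'|+|c_2-c_2'|$. Define

$$
G(c,c')=\frac1L\sum_{n\in\mathbb Z}\zeta(x_n)\,e^{i\varphi(x_n)}.
$$

We first show that

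$$
|G|\le C(1+\Delta)^{-1/2},\qquad\text{and}\qquad |G|\le C(1+\Delta)^{-2}\ \text{ if }c_2=c_2'. \tag{B2}
$$

The first two derivatives of $(x^{-5/3},x^{-1})$ are linearly independent. For small $\delta_*$ it follows that $|\varphi'|+|\varphi''|\ge c_*\Delta$ for some constant $c_*>0$, while the first three derivatives of $\varphi$ are $O(\Delta)$. The support of $\zeta$ thus splits into a bounded number of intervals, on each of which $|\varphi'|\ge c_*\Delta/4$ or $|\varphi''|\ge c_*\Delta/4$.

Integration by parts in the first case, and van der Corput's lemma in the second, give $|\int\zeta e^{i\varphi}dx|\le C(1+\Delta)^{-1/2}$. If $c_2=c_2'$, then $|\varphi'|\gtrsim\Delta$ throughout, and two integrations by parts give $C(1+\Delta)^{-2}$.

Choose $\theta$ so small that $|\varphi'|\le\pi L$. Poisson summation gives

$$
G=\sum_{j\in\mathbb Z}\int\zeta(x)\,e^{i\varphi(x)-2\pi ijL(x-1)}dx.
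$$

For $j\ne0$ the phase has derivative at least $\pi|j|L$ in modulus, and its next two derivatives are $O(L)$. Two integrations by parts bound that term by $C(jL)^{-2}$. These terms sum to $O(L^{-2})$, which is $O((1+\Delta)^{-2})$ because $\Delta=O(L)$. This proves Eq. (B2).

Now define operators from sequences to functions on $|c_1|\le\theta N_1$ by

$$
(\mathcal E_tg)(c_1)=L^{-1/2}\sum_n\zeta(x_n)^{1/2}g_n\,e^{i\Psi(x_n;c_1,t)}.
$$

The kernel of $\mathcal E_t\mathcal E_{t'}^*$ is $G$. The second bound in Eq. (B2) and Schur's test give $\|\mathcal E_t\|_{\ell^2\to L^2}\le C$, and hence $\|\mathcal E_t\mathcal E_{t'}^*\|_{L^2\to L^2}\le C$. The first bound gives $\|\mathcal E_t\mathcal E_{t'}^*\|_{L^1\to L^\infty}\le C|t-t'|^{-1/2}$. By Riesz–Thorin interpolation,

$$
\|\mathcal E_t\mathcal E_{t'}^*\|_{L^{6/5}\to L^6}\le C|t-t'|^{-1/3}.
$$

Convolution with $|t|^{-1/3}$ maps $L^{6/5}(\mathbb R)$ to $L^6(\mathbb R)$, by the Hardy–Littlewood–Sobolev inequality. With $(\mathcal Eg)(c_1,t)=(\mathcal E_tg)(c_1)$, the operator $\mathcal E\mathcal E^*$ is therefore bounded from $L^{6/5}(\mathcal B_2)$ to $L^6(\mathcal B_2)$. Equivalently, $\mathcal E$ is bounded from $\ell^2$ to $L^6(\mathcal B_2)$.

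Finally, take $g_n=\sqrt L\,u_n^*\omega_n$ for $0\le n<L$, and $g_n=0$ otherwise. Then $\|g\|^2\le\Lambda$ and $\mathcal Eg=\langle u,\chi_c\rangle$. The bounds on $\mathcal E_0$ and $\mathcal E$ give Eq. (22) for $s=1$ and $s=2$, respectively. ∎
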